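\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Positive Ricci curvature on convex four-manifolds]{Metrics with positive Ricci curvature on convex four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an oriented plumbed four-manifold carries a metric with positive Ricci curvature and strictly convex boundary if and only if its fundamental group is finite. We also show that the moduli space of such metrics on a simply connected four-manifold can have arbitrarily large rational homology in any positive even degree. In dimension three, by contrast, only the ball carries such metrics, and its moduli space is contractible. As an application, every Seifert manifold over the two-sphere, and every graph manifold with vanishing first Betti number, is a totally geodesic hypersurface in a closed simply connected four-manifold with positive Ricci curvature.
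\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold with non-negative Ricci curvature and non-empty, strictly convex\footnote{Our convention is $\II(V,W)=\langle\nabla_V\nu,W\rangle$, with $\nu$ the outward unit normal. The boundary is strictly convex if $\II$ is positive definite.} boundary. In dimension three, $M$ is a ball by work of Meeks, Simon, and Yau \cite{MSY} (see also \cite{FL}). Ach\'e, M\'aximo, and Wu \cite{AMW} proved that the moduli space of such metrics on the three-ball is contractible. This paper is about the corresponding questions in dimension four: which manifolds occur, and what their moduli spaces look like.

We work with \emph{plumbed} four-manifolds. Such a manifold is given by a finite connected graph. Each vertex stands for a disc bundle with oriented total space over a closed surface, and is weighted by the Euler number of that bundle. Each edge stands for a plumbing of two bundles; see \cite{GS,Neu}. In this class we answer the existence question completely.

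\begin{theorem}\label{thm:exist}
For an oriented plumbed four-manifold $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ has a metric with positive Ricci curvature and strictly convex boundary.
\item[(ii)] $P$ has a metric with non-negative Ricci curvature and strictly convex boundary.
\item[(iii)] $\pi_1(P)$ is finite.
\end{itemize}
\end{theorem}

In particular, every tree of two-spheres occurs, whatever its weights. The metrics come in families, and we use this to show that the contractibility theorem of \cite{AMW} does not extend to simply connected four-manifolds.

\begin{theorem}\label{thm:moduli}
Let $k\ge4$ and let $a_1,\dots,a_k\ge2$ be distinct integers. Let $P$ be plumbed from two-spheres along a star, with a central vertex of any weight and $k$ leaves of weights $-a_1,\dots,-a_k$. Let $\mathcal M(P)$ be the space of metrics on $P$ with positive Ricci curvature and strictly convex boundary, modulo orientation-preserving diffeomorphisms. Then, for every even $j$, the dimension of $H_j(\mathcal M(P);\Q)$ is at least the coefficient of $t^j$ in
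\[
(1+2t)(1+3t)\cdots\bigl(1+(k-2)t\bigr).
\]
The same holds for non-negative Ricci curvature.
\end{theorem}

For example, when $k=5$ the second Betti number of $\mathcal M(P)$ is at least six.

In dimension three, spaces of positively curved metrics are understood through the Ricci flow. This began with Hamilton \cite{Ham}, and includes the contractibility theorems for positive scalar curvature of Bamler and Kleiner \cite{BK} and, with mean convex boundary, of Carlotto and Li \cite{CL}. In high dimensions, spaces and moduli spaces of Ricci-positive metrics on closed manifolds are known to have non-trivial topology \cite{Wra11,BWW,BEW}. Much less is known in dimension four; see Hertl \cite{Her} for observer moduli spaces of some closed four-manifolds.

On the existence side, a mean convex boundary is easy to arrange \cite{LM}. Convexity is far more restrictive; for instance, it forces the first Betti number to vanish (see Wang \cite{Wan}). Sha and Yang \cite{SY91,SY93} constructed closed Ricci-positive four-manifolds by surgery on short circles. Perelman \cite{Per} found a Ricci-positive metric with convex boundary on $\C P^2$ minus a ball. The result closest to Theorem \ref{thm:exist} is due to Zhou \cite{Zho}, who put asymptotically conical metrics of non-negative Ricci curvature on the minimal resolutions of quotient surface singularities. These are particular plumbings, bounded by spherical space forms. By Bru\`e, Pigati, and Semola \cite{BPS}, no other three-manifold can be reached with a conical end. Plumbings also appear in the work of Wraith \cite{Wra98}, Crowley and Wraith \cite{CW}, and Reiser \cite{Rei}. There the dimension is higher, and the Ricci-positive metric is on the boundary of the plumbing.

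If the Ricci curvature is sufficiently pinched, the Gauss equation shows that a strictly convex boundary has positive scalar curvature. Sweeney \cite{Swe} used this to recognize the four-ball among contractible manifolds. Without pinching, many more boundaries appear.

\begin{theorem}\label{thm:bdry}
Let $X$ be a closed oriented three-manifold which is either Seifert fibered over the two-sphere, or a graph manifold with $b_1(X)=0$. Then $X$ is the strictly convex boundary of a compact simply connected four-manifold with positive Ricci curvature. It is also the fixed point set of an isometric involution of a closed simply connected four-manifold with positive Ricci curvature.
\end{theorem}

These include aspherical manifolds, such as the Brieskorn sphere $\Sigma(2,3,7)$, which admit no metric of positive scalar curvature \cite{GL}.

Our results stop short of a classification of all convex Ricci-positive four-manifolds. In particular, we do not know whether the boundary can be hyperbolic. Nor does Theorem \ref{thm:moduli} say anything about the four-ball, or about the space of metrics before dividing by diffeomorphisms.

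Here is an outline of the proofs. As in \cite{AMW}, we pass to the double and look for a metric with a reflection symmetry. Each vertex of the tree then corresponds to a surgery on a circle lying in the mirror. As in the construction of Sha and Yang, the circle has to be short. The difficulty is to iterate. After one surgery we need any number of new short circles, all parallel to the belt circle of the handle just attached, and each must have room for an entire branch of the tree. We achieve this by working from the leaves to the root and using Perelman's thin three-sphere \cite{Per} in two positions. With its axis inside the mirror, it gathers several branches into one. With its axis perpendicular to the mirror, it lets us replace the short circle by one linking it. We pass between the two positions through slowly varying cones, of the kind used by Perelman and by Colding and Naber \cite{CN} (see also \cite{Bur}). Halfway along each cone the cross-section is round, so a whole branch can be rotated there. These rotations give tori in the moduli space. We detect them by a map to the moduli space of spheres with $k$ marked points.

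Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorem \ref{thm:moduli} in Section \ref{sec:moduli}. Section \ref{sec:bdry} contains the proof of Theorem \ref{thm:bdry}. Two curvature computations are deferred to the Appendix.

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Clearly (i) implies (ii). Assume (ii), and let $\omega$ be a harmonic one-form on a finite cover of $P$, with $\omega(\nu)=0$ on the boundary. The Bochner formula gives
\[
\int\bigl(|\nabla\omega|^2+\Ric(\omega,\omega)\bigr)+\int_{\partial}\II(\omega,\omega)=0 .
\]
So $\omega$ is parallel and vanishes on the boundary. Hence every finite cover of $P$ has $b_1=0$. The group $\pi_1(P)$ is the free product of the fundamental groups of the graph and of the surfaces. Since $b_1(P)=0$, the graph is a tree and each surface is $S^2$ or $\R P^2$. There is at most one $\R P^2$, for otherwise a double cover would have $b_1>0$. This proves (iii). Conversely, these are the only plumbings with finite fundamental group. The rest of the section constructs metrics on them.

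\subsection{Blocks}
We use Perelman's gluing theorem \cite{Per} in the following form. We recall a proof in the Appendix, in order to justify the last assertion.

\begin{lemma}\label{lem:glue}
Let two compact manifolds with positive Ricci curvature be glued by an isometry along a union $S$ of boundary components. Suppose that the sum of the two second fundamental forms is positive definite on $S$. Then the glued metric can be changed, in an arbitrarily small neighborhood of $S$, to a smooth metric with positive Ricci curvature. Every isometry of the glued metric that preserves $S$ is an isometry of the new one.
\end{lemma}

A \emph{reflection} of a manifold is an involution whose fixed point set, the \emph{mirror}, is a hypersurface dividing the manifold into two halves. One half is designated as the upper half. We equip $B^3$ and $S^2=\partial B^3$ with the equatorial reflection, and write $D\subset S^2$ for the upper hemisphere. We write $R_\theta$ for the rotation of $S^2$ about the poles, and $S^1=\R/2\pi\Z$. On products with $B^3$ or $S^2$, the reflection acts on that factor only.

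All identifications between two-spheres will respect reflections, upper halves, and orientations. Any two such identifications are isotopic through maps of the same kind, so the choice does not affect the topology.

A metric on $S^2$ with a circle of isometries can be written as
\begin{equation}\label{eq:theta}
\frac{dx^2}{\Theta(x)}+\Theta(x)\,d\psi^2,\qquad |x|\le L,\quad \psi\in S^1 .
\end{equation}
Here $\Theta$ is smooth on $[-L,L]$ and positive in the interior, with $\Theta(\pm L)=0$ and $\Theta'(\pm L)=\mp2$. Conversely, every such $\Theta$ gives a smooth metric. The area is $4\pi L$, and the Gauss curvature is $K=-\Theta''/2$. We call a metric on $S^2$ \emph{admissible} if it has the form \eqref{eq:theta} in coordinates where the reflection is either $\psi\mapsto-\psi$, or $x\mapsto-x$ with $\Theta$ even.

A \emph{block} is a compact oriented four-manifold $Q$ with a reflection and a compatible identification $\partial Q=S^2\times S^1$. A metric on $Q$ is \emph{good} if:
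\begin{itemize}
\item it is invariant under the reflection and has positive Ricci curvature;
\item the boundary metric is $h+\ell^2d\varphi^2$, where $h$ is admissible with $K_h>0$, $\varphi\in S^1$, and $\ell>0$ is constant;
\item the boundary is strictly convex, and $\partial_\varphi$ is a principal direction.
\end{itemize}

Suppose that a four-manifold with a reflection contains an invariant copy of $B^3\times S^1$. To \emph{substitute} a block $Q$ for this set is to remove its interior and glue in $Q$. We build blocks by two operations.

The \emph{sum} $Q_1+\dots+Q_k$ is obtained from $B^3\times S^1$ by choosing disjoint small balls $B_1,\dots,B_k\subset B^3$ centered on the mirror, and substituting $Q_i$ for $B_i\times S^1$.

For $e\in\Z$, the \emph{handle block} $H_e$ is $B^2\times S^2$, with its boundary identified with $S^2\times S^1$ by
\begin{equation}\label{eq:twist}
(\psi,p)\longmapsto (R_{e\psi}\,p,\ \psi),\qquad \psi\in\partial B^2,\ p\in S^2 .
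\end{equation}
We write $H_e(Q)$ for the result of substituting $Q$ for the product neighborhood of the circle $\{0\}\times\partial D$.

The construction has three steps.
\begin{itemize}
\item[(A)] A good metric can be adapted to fit any sufficiently thin hole.
\item[(B)] If $Q_1,\dots,Q_k$ have good metrics, so does their sum.
\item[(C)] $H_e$ has a good metric, and if $Q$ has one, so does $H_e(Q)$.
\end{itemize}

\subsection{A: adapting the boundary of a block}
A \emph{round zone} is a region $S^2\times I\times S^1$, with $I$ an interval, on which the metric is $dt^2+a(t)^2g_{S^2}+w(t)^2d\varphi^2$. Here $g_{S^2}$ is the round metric.

\begin{proposition}\label{prop:adapt}
Let $Q$ be a block with a good metric. There is $A=A(Q)>0$ with the following property. Let $\kappa>0$, and let $h$ be an admissible metric with
\[
K_h>\kappa^2,\qquad \kappa^2\Area(h)<A .
\]
Then, for every sufficiently small $\ell>0$, there is a good metric on $Q$ with boundary metric $h+\ell^2d\varphi^2$ and with $\II>\kappa h$ on $TS^2$.

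The new metric is obtained by rescaling the old one, attaching a collar that contains a round zone, and smoothing arbitrarily near the old boundary.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{lem:path}
Let $h_0,h_1$ be admissible metrics with the same area and with $K>1$. After a suitable identification of the two spheres, they are joined by a smooth path $h_s$ of reflection-invariant metrics with $K>1$ and with a common area form. The path can be taken constant and round on some subinterval.
\end{lemma}

\begin{proof}
Write either metric in the form \eqref{eq:theta}. By the Gauss--Bonnet theorem, $L<1$. The round metric of the same area has $\Theta=(L^2-x^2)/L$ and $K=1/L>1$. Interpolate linearly between the two functions $\Theta$. This preserves the boundary conditions, the reflection, the area form $dx\,d\psi$, and the inequality $\Theta''<-2$. Now identify the round ends of the two paths by an isometry, concatenate, and reparametrize so that the path rests at the round metric.
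\end{proof}

The next lemma is a version of the necks in \cite{Per,CN}. Its proof is in the Appendix.

\begin{lemma}\label{lem:neck}
Let $h_s$, $s\in[0,1]$, be a smooth path of metrics on $S^2$ with $K>1$ and a common area form, and let $0<\varepsilon<1$. Then $S^2\times[1,\infty)$ has a metric
\[
dt^2+a(t)^2h_{s(t)}
\]
of positive Ricci curvature, with $a(1)=a'(1)=1$ and $a'>1-\varepsilon$. The function $s$ is non-decreasing, equals $0$ near $t=1$, and equals $1$ for large $t$.
\end{lemma}

The third lemma supplies positive curvature in the circle direction.

\begin{lemma}\label{lem:circle}
Let $Z$ be a compact connected three-manifold with a reflection and an invariant metric $g_Z$ of positive Ricci curvature. Suppose that $\partial Z$ consists of invariant spheres $S_0,\dots,S_k$, with $k\ge1$. For $i\ge1$, let $Q_i$ be a block with a good metric whose boundary metric is $g_Z|_{S_i}+\ell^2d\varphi^2$, and suppose that $\II_{Q_i}+\II_Z>0$ on $TS_i$. Let $u$ solve
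\[
-\Delta u=\delta,\qquad u|_{S_0}=1,\qquad u|_{S_i}=0\quad(i\ge1),
\]
where the constant $\delta>0$ is so small that $\partial_\nu u>0$ on $S_0$. Then, for small $\eta>0$, the metric
\[
g_Z+\ell^2(1+\eta u)^2d\varphi^2
\]
on $Z\times S^1$ has positive Ricci curvature and can be glued to the $Q_i$ by Lemma \ref{lem:glue}. If $S_0$ is strictly convex and admissible with $K>0$, the result is a good metric.
\end{lemma}

\begin{proof}
Such a $\delta$ exists by the Hopf lemma for $\delta=0$, and $u$ is invariant by uniqueness. Put $w=1+\eta u$. The Ricci tensor is $\Ric_Z-w^{-1}\Hess w$ along $Z$, has eigenvalue $-w^{-1}\Delta w=\eta\delta/w$ along the circle, and has no mixed terms. So it is positive for small $\eta$.

On $S_i\times S^1$, the second fundamental form is the direct sum of $\II_Z$ and the eigenvalue $\eta\,\partial_\nu u/w$ along the circle. This eigenvalue is positive for $i=0$. For $i\ge1$ it is $O(\eta)$, so it is outweighed by the positive principal curvature of $\partial Q_i$ in the same direction.
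\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adapt}]
Let $h_Q$ be the metric on the sphere factor of $\partial Q$. Choose $\kappa_0>0$ such that $K_{h_Q}>\kappa_0^2$ and $\II>\kappa_0h_Q$ on $TS^2$, and put $A=\kappa_0^2\Area(h_Q)$.

By scaling, we may assume that $\kappa=1$. Choose $\varepsilon>0$ so small that $h_1=(1-\varepsilon)^{-2}h$ still has $K>1$ and area less than $A$. There is $\kappa_1<\kappa_0$ such that $h_0=\kappa_1^2h_Q$ has the same area as $h_1$. Multiply the metric of $Q$ by $\kappa_1^2$. Its boundary metric becomes $h_0+\ell_0^2d\varphi^2$ for some $\ell_0$, with $K_{h_0}>1$ and $\II>h_0$ on $TS^2$.

Join $h_0$ to $h_1$ by Lemma \ref{lem:path}, and form the neck of Lemma \ref{lem:neck}. Its boundary $\{t=1\}$ has metric $h_0$ and second fundamental form $-h_0$. For small $\ell$, define $T$ by $(1-\varepsilon)\ell_0/a(T)=\ell$. Then $T$ is large, so $s=1$ on $[T-1,\infty)$. Apply Lemma \ref{lem:circle} to $Q$ and $Z=S^2\times[1,T+1]$.

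Since the area form of $h_s$ is constant, the Laplacian of a function of $t$ is $a^{-2}(a^2u')'$. Hence the solution $u$ depends only on $t$, and the collar contains a round zone. Moreover, $a^2u'$ is decreasing and is positive at $T+1$, so $u'>0$ throughout.

Cut the collar at some $t\in[T,T+1]$, and multiply lengths by $(1-\varepsilon)/a(t)$. The resulting metric is good. Its principal curvatures along $S^2$ equal $a'(t)/(1-\varepsilon)>1$, and its boundary metric is
\[
h+\ell(t)^2d\varphi^2,\qquad \ell(t)=\frac{(1-\varepsilon)\,\ell_0\,(1+\eta u(t))}{a(t)} .
\]
For small $\eta$ we have $\ell(T)>\ell>\ell(T+1)$. So $t$ can be chosen with $\ell(t)=\ell$.
\end{proof}

\subsection{B: sums of blocks}
The thin holes will be geodesic balls in a three-dimensional metric
\begin{equation}\label{eq:gf}
g_f=dy^2+\cos^2\!y\,dz^2+f(y)^2d\psi^2,\qquad 0\le y<\tfrac\pi2,\quad z\in\R,\quad\psi\in S^1 ,
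\end{equation}
modelled on the ambient space of \cite{Per}. We call $\{y=0\}$ the \emph{axis}.

\begin{lemma}\label{lem:thin}
Let $0<r<1$ and $A>0$. There is a smooth function $f$, equal to $\sin y$ near $0$, such that
\begin{equation}\label{eq:f}
0<\frac{f'}{f}\le\cot y,\qquad -\frac{f''}{f}\ge\frac9{10},
\end{equation}
and such that the geodesic spheres of $g_f$ centered on the axis have the following properties.
\begin{itemize}
\item[(a)] A sphere of radius $\rho\le1$ has $K>0$, and its principal curvatures lie in $(0,\cot\rho]$.
\item[(b)] A sphere of radius $r$ has $K>\cot^2r$ and $\cot^2r\cdot\Area<A$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\sigma<1$ with $\sigma>\max\{\cos^2r,9/10\}$, and let $y_0>0$ be small. Let $\zeta$ be a smooth non-increasing function with $\zeta=1$ near $0$ and $\zeta=\sigma$ for $y\ge y_0$. Define $f$ by $f'/f=\zeta\cot y$ and $f=\sin y$ near $0$. Then $f\le(\sin y_0)^{1-\sigma}$ everywhere. The curvature operator of $g_f$ is diagonalized by the coordinate planes, with eigenvalues
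\[
1,\qquad \frac{f'}{f}\tan y=\zeta,\qquad -\frac{f''}{f}=\zeta+\zeta(1-\zeta)\cot^2y-\zeta'\cot y .
\]
So all sectional curvatures are at least $\sigma$, and \eqref{eq:f} holds.

The distance $\rho$ from the point $z=z_0$ of the axis satisfies $\cos\rho=\cos y\cos(z-z_0)$ in the range considered, and $\partial_y\rho=\tan y\cot\rho$. The principal curvatures of a level set of $\rho$ are therefore $\cot\rho$ and $(f'/f)\,\partial_y\rho=\zeta\cot\rho$. By the Gauss equation,
\[
K\ge\sigma+\zeta\cot^2\rho\ge\frac{\sigma}{\sin^2\rho}.
\]
This is positive, and exceeds $\cot^2r$ when $\rho=r$. Finally, the area of the sphere is at most $2\pi^2\sup f$, which tends to zero with $y_0$.
\end{proof}

These spheres are admissible for each of the two reflections $\psi\mapsto-\psi$ and $z\mapsto2z_0-z$. We use the first reflection now, and the second in Step C.

\begin{proposition}\label{prop:sum}
If $Q_1,\dots,Q_k$ have good metrics, so does $Q_1+\dots+Q_k$.
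\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:thin} with $r=1/(4k)$ and $A=\min_iA(Q_i)$, and use the reflection $\psi\mapsto-\psi$. Its mirror contains the axis. Let $Z$ be the closed ball of radius $1$ about the point $z=0$ of the axis, minus the open balls of radius $r$ about the points $z=(i-1)/k$, for $1\le i\le k$. The outer boundary of $Z$ is strictly convex and admissible, with $K>0$. The inner boundaries have principal curvatures at least $-\cot r$.

By Proposition \ref{prop:adapt} with $\kappa=\cot r$, we can adapt each $Q_i$ to the $i$-th inner boundary, using the same small $\ell$ for all $i$. Lemma \ref{lem:circle} now gives a good metric on the sum.
\end{proof}

\subsection{C: attaching a handle}

\begin{proposition}\label{prop:handle}
For every $e\in\Z$, the block $H_e$ has a good metric. If $Q$ has a good metric, so does $H_e(Q)$.
\end{proposition}

\begin{proof}
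Put $r=1/20$, and take $f$ from Lemma \ref{lem:thin} with $A=A(Q)$. For $H_e$ itself, take $A=1$. The function $f$ is now fixed, and the only remaining parameter will be $\ell\in(0,1)$.

\emph{The fiber.} We claim that there is an admissible metric $h_\ell=dz^2+b(z)^2d\varphi^2$ on $S^2$, with equator $\{z=0\}$, such that
\[
K\ge1,\qquad b\le\ell,\qquad b(z)=\ell\cos z\quad\text{for }|z|\le\pi/6 .
\]
In the form \eqref{eq:theta}, take $\Theta=\ell^2-x^2-m\beta(x)$, where $m\ge0$ and $\beta\geq 0$ is smooth, even, convex, and vanishes exactly on $[-\ell/2,\ell/2]$. The value of $|\Theta'|$ at the positive zero of $\Theta$ depends continuously on $m$. It equals $2\ell<2$ for $m=0$, and tends to infinity with $m$. So it equals $2$ for some $m$, and this choice proves the claim.

\emph{The metric.} Choose a smooth function $\alpha$ on $[0,1]$ such that $\alpha=-\tan y$ on $[0,\frac1{10}]$, and
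\[
-\tfrac18\le\alpha\le\tfrac1{100},\qquad \alpha'\le\tfrac14,\qquad \alpha\le0\ \text{ on }[0,\tfrac12],\qquad\alpha(1)>0 .
\]
Put $v(y)=\exp\int_0^y\alpha$, so that $v=\cos y$ for $y\le1/10$. Let $\chi$ be a smooth function with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ near $1$. With polar coordinates $(y,\psi)$ on $B^2$, set
\[
G=dy^2+f(y)^2d\psi^2+v(y)^2\Bigl(dz^2+b(z)^2\bigl(d\varphi+e\chi(y)\,d\psi\bigr)^2\Bigr).
\]
This is a smooth metric on $B^2\times S^2$, invariant under $z\mapsto-z$.

\emph{The curvature.} When $e=0$, the metric is a doubly warped product. Its Ricci eigenvalues along $\partial_y$, $\partial_\psi$, and $S^2$ are
\[
-\frac{f''}{f}-2(\alpha'+\alpha^2),\qquad
-\frac{f''}{f}-2\alpha\frac{f'}{f},\qquad
\frac{K_{h_\ell}}{v^2}-\alpha'-2\alpha^2-\alpha\frac{f'}{f}.
\]
We have $\alpha f'/f\le1/50$ by \eqref{eq:f}, and $v^{-2}\ge49/50$. Hence all three eigenvalues are at least $1/3$, for every $\ell$.

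For general $e$, the metric changes only where $y\ge1/2$. There, away from the poles, we have $G=\hat g+w^2(d\varphi+\omega)^2$, with
\[
\hat g=dy^2+f^2d\psi^2+v^2dz^2,\qquad w=vb,\qquad F:=d\omega=e\chi'\,dy\wedge d\psi .
\]
We use O'Neill's formulas in an adapted orthonormal frame. The horizontal, vertical, and mixed components of the Ricci tensor differ from those for $e=0$ by
\[
-\tfrac12w^2F_{ik}F_j{}^k,\qquad \tfrac14w^2F_{ij}F^{ij},\qquad \tfrac12\bigl(w\nabla^jF_{ij}+3F_{ij}\nabla^jw\bigr),
\]
respectively. The norms of $F$ and $\nabla F$ are functions of $y$ that do not depend on $\ell$. Since $F(\partial_z,\cdot)=0$, the only derivative of $w$ that enters is $\partial_yw=v'b$. As $b\le\ell$, all three differences are $O(\ell)$, uniformly up to the poles. So $G$ has positive Ricci curvature for small $\ell$.

\emph{The outer boundary.} Near $y=1$, replace $\varphi$ by $\varphi+e\psi$. This is the identification \eqref{eq:twist}, and it turns $G$ into $dy^2+f^2d\psi^2+v^2h_\ell$. The boundary metric is thus a product of the required form, with $\psi$ as the circle coordinate. The principal curvatures are $\alpha(1)>0$ along $S^2$ and $f'(1)/f(1)>0$ along the circle. So $G$ is a good metric on $H_e$.

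\emph{The hole.} Let $\rho$ be the $g_f$-distance from the point $y=z=0$. Where $y\le1/10$ and $|z|\le1/10$, we have $vb=\ell\cos y\cos z$, and hence
\[
G=g_f+\ell^2\cos^2\!\rho\,d\varphi^2 .
\]
Remove the set $\{\rho<r\}$, which is a product neighborhood of $\{0\}\times\partial D$. The new boundary has metric $h+(\ell\cos r)^2d\varphi^2$, where $h$ is the metric of the sphere in Lemma \ref{lem:thin}(b). Its principal curvatures are at least $-\cot r$ along the sphere, and equal $\tan r>0$ along the circle. The metric $h$ does not depend on $\ell$. So, for small $\ell$, Proposition \ref{prop:adapt} gives a good metric on $Q$ with this boundary metric and with $\II>(\cot r)h$ on $TS^2$. We glue it in by Lemma \ref{lem:glue}.
\end{proof}

\subsection{End of the proof}\label{sec:end}
The upper half of $H_e$ is a two-handle $B^2\times D$, with belt circle $\{0\}\times\partial D$. On upper halves, substituting $H_e$ for $B^3\times S^1$ amounts to attaching this handle along $\{0\}\times S^1$, with framing $\pm e$ relative to the product framing. The sign depends on orientations. Since Proposition \ref{prop:handle} allows every integer, we can always choose it to get the framing we want.

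Recall that plumbing a bundle over $S^2$ with Euler number $e$ onto a given disc bundle is the same as attaching a two-handle along the boundary of a fiber, with framing $e$ relative to the product framing \cite[\S4.6]{GS}. The belt circle of this handle bounds a fiber of the new bundle.

Let $\Gamma$ be a weighted tree with a chosen root of weight $e$. Let $\Gamma_1,\dots,\Gamma_k$ be the rooted trees obtained by deleting the root. Define inductively
\[
Q(\Gamma)=H_{\pm e}\bigl(Q(\Gamma_1)+\dots+Q(\Gamma_k)\bigr),
\]
with $Q(\Gamma)=H_{\pm e}$ if $k=0$. By Propositions \ref{prop:sum} and \ref{prop:handle}, $Q(\Gamma)$ has a good metric.

Suppose first that $P$ is plumbed from spheres along $\Gamma$. Glue $Q(\Gamma)$ to $H_0$ along their boundaries, and call the result $N$. In the upper half of $N$, the root handle and the upper half of $H_0$ form the disc bundle over $S^2$ with Euler number $e$. So the upper half of $N$ is $P$. By Proposition \ref{prop:adapt}, with $\kappa$ small, both blocks have good metrics with boundary metric $g_{S^2}+\ell^2d\varphi^2$, for the same $\ell$. Both boundaries are strictly convex. Lemma \ref{lem:glue} therefore gives a reflection-invariant metric $g$ on $N$ with positive Ricci curvature.

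Suppose next that one surface is $\R P^2$, and take its vertex as the root. Give $Q(\Gamma)$ the same boundary metric as before. Let $p\mapsto\bar p$ be the reflection of $S^2$ in a plane through the poles. The map $(p,\varphi)\mapsto(\bar p,\varphi+\pi)$ is a free isometric involution of $\partial Q(\Gamma)$. Use it to glue two copies of $Q(\Gamma)$, and apply Lemma \ref{lem:glue}. Exchanging the copies is a free isometric involution that commutes with the reflection. Let $(N,g)$ be the quotient. In its upper half, the root handle closes up to a disc bundle over $\R P^2$ with orientable total space. A point $p=\bar p$ of $\partial D$ gives a non-vanishing section over $\partial B^2/{\pm}$, and by \eqref{eq:twist} this section extends over $B^2$ with $\pm e$ zeros, counted with sign. So, with the right choice of sign, the upper half of $N$ is again $P$.

In both cases $\partial P$ is the mirror, and so it is totally geodesic. Let $d$ be the distance to $\partial P$. Let $\xi$ be a smooth function of $d$ which equals $-d$ near $\partial P$ and is constant outside a thin collar. For small $\eta>0$, the metric $\exp(2\eta\xi)\,g$ on $P$ still has positive Ricci curvature, and all principal curvatures of its boundary equal $\eta$. This proves Theorem \ref{thm:exist}. \qed

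\section{Proof of Theorem \ref{thm:moduli}}\label{sec:moduli}

The boundary $X=\partial P$ is Seifert fibered over the orbifold $\mathcal O=S^2(a_1,\dots,a_k)$, which is hyperbolic. The center of $\pi_1(X)$ is generated by a regular fiber, and the quotient by the center is the orbifold group $\Pi$ of $\mathcal O$. So every diffeomorphism of $P$ induces an element of $\Out(\Pi)$.

Let $\mathcal T$ be the Teichm\"uller space of $\mathcal O$. It is a cell, and $\Out(\Pi)$ acts on it. The group $\Out(\Pi)$ is the mapping class group of $\mathcal O$, with orientation-reversing classes included (see \cite{MH}). Since the $a_i$ are distinct, every mapping class fixes each cone point. The orientation-preserving classes therefore form the pure mapping class group $\mathcal G$ of the sphere with $k$ marked points. The group $\mathcal G$ acts freely on $\mathcal T$, and
\[
\mathcal T/\mathcal G=M_{0,k},\qquad \mathcal T/\Out(\Pi)=M_{0,k}/\iota .
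\]
Here $M_{0,k}$ is the moduli space of $k$ labelled distinct points on the Riemann sphere, and $\iota$ is complex conjugation. We will construct a map $\mathcal M(P)\to M_{0,k}/\iota$ that is onto in rational homology.

\subsection{A map to the moduli space of marked spheres}
The following lemma adapts an idea of Kerckhoff \cite{Ker}.

\begin{lemma}\label{lem:mu}
There is a continuous map $\tilde\mu$ from the space of all Riemannian metrics on $P$ to $\mathcal T$ which is equivariant with respect to $\operatorname{Diff}(P)\to\Out(\Pi)$.
\end{lemma}

\begin{proof}
Let $c$ run over the conjugacy classes of elements of infinite order in $\Pi$. For $\tau\in\mathcal T$, let $l_\tau(c)$ be the hyperbolic translation length of $c$. For a metric $g$ on $P$, let $L_g(c)$ be the infimum of the lengths of closed curves in $X$ whose classes project to $c$. Put
\[
\mathcal F_g(\tau)=\sum_c\exp\bigl(-L_g(c)^2\bigr)\,l_\tau(c).
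\]
Fix a finite generating set of $\Pi$. Since $X$ is compact, $c$ has a representative of word length at most $C(1+L_g(c))$. Hence $l_\tau(c)\le C(1+L_g(c))$, and the number of classes with $L_g(c)\le R$ grows at most exponentially in $R$. The constants are locally uniform in $g$ and $\tau$. So the series converges locally uniformly, and its sum is continuous in $(g,\tau)$.

We use three facts about the Teichm\"uller space of a closed hyperbolic surface. Any two points are joined by a unique Weil--Petersson geodesic \cite{Wol}. Every length function is strictly convex along such geodesics \cite{Wol}. The total length of a finite filling family of curves is a proper function \cite{Ker}. These facts carry over to $\mathcal T$. Indeed, if $\Pi'\subset\Pi$ is a torsion-free normal subgroup of finite index, then $\mathcal T$ is the fixed point set of $\Pi/\Pi'$ in the Teichm\"uller space of $\Pi'$, and this set is closed and convex.

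It follows that $\mathcal F_g$ is strictly convex and proper, and the properness is locally uniform in $g$. So $\mathcal F_g$ has a unique minimum point $\tilde\mu(g)$, which depends continuously on $g$. Equivariance follows from uniqueness.
\end{proof}

Passing to quotients, we obtain a continuous map $\mu:\mathcal M(P)\to M_{0,k}/\iota$.

\subsection{Tori of metrics}
Let $\mathcal S$ be a family of $j$ subsets of $\{1,\dots,k-1\}$, each with at least two elements, any two of which are nested or disjoint. There are disjoint simple closed curves $c_S$ in $\mathcal O$, for $S\in\mathcal S$, such that $c_S$ separates the cone points indexed by $S$ from the others. This system of curves is unique up to $\mathcal G$. The Dehn twists about the $c_S$ commute, and so define a homomorphism $\Z^j\to\mathcal G$. Since $M_{0,k}$ is aspherical, this determines a homotopy class of maps $T^j\to M_{0,k}$, and a class $[\mathcal S]\in H_j(M_{0,k};\Q)$, up to sign.

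\begin{proposition}\label{prop:tori}
The image of $[\mathcal S]$ in $H_j(M_{0,k}/\iota;\Q)$ lies in the image of $\mu_*$.
\end{proposition}

\begin{proof}
Build a metric $g$ on $P$ as in Section \ref{sec:end}, with the central vertex as the root, but form the sum of the $k$ leaf blocks in stages. Let $Q_{\{i\}}$ be the $i$-th leaf block. For $S\in\mathcal S$, and finally for $S=\{1,\dots,k\}$, let $Q_S$ be the sum of the blocks $Q_{S'}$, where $S'$ runs over the maximal proper subsets of $S$ that are singletons or belong to $\mathcal S$. As a manifold, $Q_{\{1,\dots,k\}}$ is still the sum of the leaf blocks.

Each $Q_S$ is adapted by Proposition \ref{prop:adapt} before it enters the next sum, so a round zone separates it from the rest of $N$. All later steps only rescale this zone, because the smoothings can be done away from it. The final conformal factor is a function of the distance to the mirror, and is constant outside a thin collar. So, on a slightly shorter zone, it is invariant under the rotations $R_\theta$. We conclude that $P$ contains disjoint regions
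\[
U_S=D\times I\times S^1,\qquad S\in\mathcal S,
\]
on which $g$ is invariant under rotations of $D$. The set $U_S\cap X=\partial D\times I\times S^1$ is the union of the Seifert fibers over an annulus with core $c_S$.

Let $\chi:I\to[0,1]$ be smooth, equal to $0$ near one end and to $1$ near the other. For $\theta\in\R$, define a diffeomorphism of $U_S$ by
\[
\Phi_{S,\theta}(p,t,\varphi)=(R_{\theta\chi(t)}\,p,\ t,\ \varphi).
\]
It is an isometry near both ends of $I$. For $\boldsymbol\theta=(\theta_S)\in\R^j$, let $g_{\boldsymbol\theta}$ equal $\Phi_{S,\theta_S}^*g$ on each $U_S$, and $g$ elsewhere. This is a smooth family of smooth metrics. Each is locally isometric to $g$, so each has positive Ricci curvature and strictly convex boundary.

The map $\Phi_{S,2\pi}$ extends by the identity to an orientation-preserving diffeomorphism of $P$, which induces the Dehn twist about $c_S$ or its inverse. Adding $2\pi$ to $\theta_S$ pulls $g_{\boldsymbol\theta}$ back by this diffeomorphism. Hence the family descends to a map $T^j\to\mathcal M(P)$. By Lemma \ref{lem:mu}, the map $\boldsymbol\theta\mapsto\tilde\mu(g_{\boldsymbol\theta})$ descends to a map $T^j\to M_{0,k}$ that sends the standard generators of $\pi_1(T^j)$ to these twists or their inverses. This map represents $\pm[\mathcal S]$, and its projection to $M_{0,k}/\iota$ factors through $\mu$.
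\end{proof}

\subsection{The homology}
The configuration space of $k-1$ labelled points in $\C$ is the product of $M_{0,k}$ with the affine group of $\C$. So its homology maps onto that of $M_{0,k}$. Its $j$-th homology is spanned by the ``planetary'' tori indexed by binary forests with $j$ internal vertices \cite{Coh,Sin}. In such a torus, the two clusters of points attached to each internal vertex orbit one another. The sets of leaves lying above the internal vertices form a family $\mathcal S$ as before. The loops that rotate one cluster $S\in\mathcal S$ rigidly through a full turn form a basis of the fundamental group of the torus, and they map to the Dehn twists about the $c_S$. Thus the classes $[\mathcal S]$ span $H_j(M_{0,k};\Q)$.

The space $M_{0,k}$ is the complement in $\C^{k-3}$ of the hyperplanes $z_i=0$, $z_i=1$, and $z_i=z_l$. Its Poincar\'e polynomial is $\prod_{i=2}^{k-2}(1+it)$. Its rational cohomology ring is generated by the winding classes of the functions $z_i$, $z_i-1$, and $z_i-z_l$ \cite{Arn}. Conjugation changes the sign of each generator, so it acts in degree $j$ by $(-1)^j$. For even $j$, therefore,
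\[
H_j(M_{0,k};\Q)\longrightarrow H_j(M_{0,k}/\iota;\Q)
\]
is an isomorphism. By Proposition \ref{prop:tori}, $\mu_*$ maps $H_j(\mathcal M(P);\Q)$ onto this group. This gives the stated bound. The map $\tilde\mu$ is defined on all metrics, so the same tori give the bound for non-negative Ricci curvature. \qed

\section{Three-manifolds as convex boundaries and Theorem \ref{thm:bdry}}\label{sec:bdry}

An oriented Seifert manifold over the two-sphere is the boundary of a plumbing of spheres along a star-shaped tree. More generally, by Neumann's calculus \cite{Neu}, every closed oriented graph manifold is the boundary of a plumbing of orientable surfaces along a connected graph. (His moves R2 and R6 remove non-orientable surfaces and join components.) If the surfaces have genera $\gamma_v$ and the graph is $\Gamma$, then
\begin{equation}\label{eq:b1}
b_1(\partial P)=2\sum_v\gamma_v+b_1(\Gamma)+n_0 ,
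\end{equation}
where $n_0$ is the nullity of the intersection form of $P$. So $b_1(\partial P)=0$ forces $\Gamma$ to be a tree of spheres.

In both cases of Theorem \ref{thm:bdry}, then, $X$ bounds a simply connected plumbing $P$. The first assertion follows from Theorem \ref{thm:exist}. For the second, take the manifold $(N,g)$ of Section \ref{sec:end}. It is the double of $P$, hence simply connected, and its mirror is $X$. This proves Theorem \ref{thm:bdry}. \qed

\medskip

Theorem \ref{thm:exist} also settles the existence question for resolutions of normal surface singularities, of which the manifolds in \cite{Zho} are a special case. Recall that a resolution is called good if its exceptional divisor consists of smooth curves with normal crossings.

\begin{corollary}
Let $P$ be a regular neighborhood of the exceptional divisor in a good resolution of a normal complex surface singularity. Then $P$ has a Riemannian metric with positive Ricci curvature and strictly convex boundary if and only if the link of the singularity is a rational homology sphere.
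\end{corollary}

\begin{proof}
The manifold $P$ is a plumbing of orientable surfaces with negative definite intersection form, and $\partial P$ is the link. By \eqref{eq:b1}, the link is a rational homology sphere exactly when the graph is a tree of spheres. This happens exactly when $\pi_1(P)$ is finite.
\end{proof}

\section{Appendix}

For a metric $dt^2+g_t$, let $\mathsf A=\frac12g_t^{-1}\partial_tg_t$ be the shape operator of the slices. For $V$ tangent to a slice, we have
\begin{equation}\label{eq:ric}
\begin{aligned}
\Ric(\partial_t,\partial_t)&=-\partial_t\tr\mathsf A-|\mathsf A|^2,\\
\Ric(\partial_t,V)&=(\operatorname{div}\mathsf A)(V)-V(\tr\mathsf A),\\
\Ric(V,V)&=\Ric_{g_t}(V,V)-\bigl\langle(\partial_t\mathsf A+(\tr\mathsf A)\mathsf A)V,V\bigr\rangle .
\end{aligned}
\end{equation}

\subsection{Proof of Lemma \ref{lem:glue}}
In Fermi coordinates, the glued metric is $g=dt^2+g_t$ on $S\times(-3\delta_0,3\delta_0)$, where $\delta_0$ is as small as we like. The family $g_t$ is continuous, and is smooth up to $t=0$ from each side. Its derivative jumps by $-2J$ at $t=0$, where $J>0$ is the sum of the second fundamental forms.

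Let $p$ be a smooth even probability density supported in $[-1,1]$ and non-increasing in $|t|$. Put $p_\delta(t)=\delta^{-1}p(t/\delta)$. Let $g^\delta=dt^2+g^\delta_t$, where $g_t^\delta$ is the convolution of $g_t$ with $p_\delta$ in the variable $t$. Then $g^\delta\to g$ uniformly.

Fix $t$ with $0<|t|\le2\delta_0$. The weight that the convolution at $t$ gives to the other side of $S$ is
\[
\int_{|t|}^{\infty}p_\delta\le\delta\,p_\delta(t).
\]
Put $\epsilon=\delta(1+p_\delta(t))$, which is bounded. It follows that the derivatives of $g^\delta$ and $g$ of order at most two agree up to $O(\epsilon)$, with the single exception
\[
\partial_t^2g^\delta_t=\partial_t^2g_t-2p_\delta(t)J+O(\epsilon).
\]
By \eqref{eq:ric},
\[
\Ric(g^\delta)=\Ric(g)+p_\delta(t)\bigl(J+(\tr J)\,dt^2\bigr)+O(\epsilon)\ \ge\ (c-C\delta)\bigl(1+p_\delta(t)\bigr)g
\]
for constants $c,C>0$. By continuity the bound also holds at $t=0$, and it is positive for small $\delta$.

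On $\delta_0\le|t|\le2\delta_0$, the metrics $g^\delta$ converge smoothly to $g$. So we can interpolate back to $g$ there, with a fixed even cutoff function of $t$, and keep the Ricci curvature positive. The construction uses only Fermi coordinates and even functions of $t$. It therefore commutes with every isometry that preserves $S$. \qed

\subsection{Proof of Lemma \ref{lem:neck}}
Put $\lambda=1+\log t$, and define $a$ by
\[
a(1)=1,\qquad a'=1-\varepsilon+\frac{\varepsilon}{\lambda}.
\]
Then $1-\varepsilon<a'\le1$ and $(1-\varepsilon)t\le a\le t$, while $a''=-\varepsilon/(t\lambda^2)$. Let $\beta:[0,\infty)\to[0,1]$ be smooth and non-decreasing, with $\beta=0$ near $0$ and $\beta=1$ on $[1,\infty)$. For $0<\delta<1$, put $s(t)=\beta(\delta\log\lambda)$. Then
\[
|s'|\le\frac{C\delta}{t\lambda},\qquad |s''|\le\frac{C\delta}{t^2\lambda}.
\]
Here and below, the constants do not depend on $t$ or $\delta$.

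The shape operator is $\mathsf A=(a'/a)\,\mathrm{Id}+E$, where $E=\frac12s'h_s^{-1}\partial_sh_s$. Since the area form of $h_s$ is constant, $\tr E=0$. Choose $c>0$ with $K_{h_s}\ge1+c$ for all $s$. For a unit vector $V$ tangent to a slice, \eqref{eq:ric} gives
\begin{align*}
\Ric(\partial_t,\partial_t)&=-\frac{2a''}{a}-|E|^2\ \ge\ \frac{2\varepsilon-C\delta^2}{t^2\lambda^2},\\
|\Ric(\partial_t,V)|&=|(\operatorname{div}E)(V)|\ \le\ \frac{C\delta}{t^2\lambda},\\
\Ric(V,V)&=\frac{K_{h_s}-(a')^2}{a^2}-\frac{a''}{a}-\Bigl\langle\Bigl(\partial_tE+\frac{2a'}{a}E\Bigr)V,V\Bigr\rangle\ \ge\ \frac{c-C\delta}{t^2}.
\end{align*}
For small $\delta$, both diagonal bounds are positive and $(2\varepsilon-C\delta^2)(c-C\delta)>C^2\delta^2$. Hence the Ricci tensor is positive definite. \qed

\end{document}
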